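\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\mathrm{d}}
\newcommand{\sft}{\mathsf{T}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
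\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\title{Generalised stochastic curvature flow past singularities, and global sharp interface limit for the stochastic Allen-Cahn equation with nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct, for all times, the level set flow of an anisotropic curvature motion in dimension $d\geq2$ whose forcing is white in time and smooth in space. We prove that it is the sharp interface limit of the stochastic Allen-Cahn equation with nonlinear diffusion. The initial data need not be prepared, and the interface may become singular or reach the boundary. This extends a short-time theorem of Xu and Zhou.

We also determine the exact range of time scales at which the noise may be mollified. Finally, if one mode of the noise is positive along the initial interface, and this interface is for instance Lipschitz, then almost surely the flow never fattens. The main tool is a distance function transported by the rough characteristics.
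\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main result}

Let $d\geq2$, and let $\Omega\subset\RR^d$ be a bounded connected domain with smooth boundary and outer normal $\nu$. This article concerns the behaviour as $\eps\to0$, on arbitrarily long time intervals, of classical solutions to
\begin{equation}\label{SAC}
\left\{\begin{aligned}
\partial_tu_\eps&=\dv\big(D(u_\eps)\nabla u_\eps\big)+\eps^{-2}f(u_\eps)+\eps^{-1}\xi_\eps&&\text{in }(0,\infty)\times\Omega\;,\\
\partial_\nu u_\eps&=0&&\text{on }(0,\infty)\times\partial\Omega\;.
\end{aligned}\right.
\end{equation}
The hypotheses on $D$ and $f$ are those of Xu and Zhou \cite{XZ26}. The scale at which the noise is mollified is left free.

\begin{assumption}\label{ass}
\begin{enumerate}
\item The matrix $D(s)$ is smooth in $s$, symmetric, bounded and uniformly positive definite.
\item The function $f$ is smooth, its zeros are $-1<u_*<1$, and $f'(\pm1)<0<f'(u_*)$.
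\item One has $\int_{-1}^1D(s)f(s)\,\md s=0$.
\item The noise is $\xi_\eps(t,x)=\sigma(x)\cdot\dot W^\delta_t$, where $\sigma\in C_c^\infty(\Omega;\RR^m)$ and
\[
W^\delta=\delta^{-1}J(\cdot/\delta)*W\;,\qquad\delta=\eps^\gamma\;,\qquad\gamma>0\;.
\]
Here $W$ is a two-sided Brownian motion in $\RR^m$, and $0\leq J\in C_c^\infty(\RR)$ has integral one.
\end{enumerate}
\end{assumption}

Without noise and for $D=\id$, convergence to the level set mean curvature flow for all times goes back to \cite{ESS92}; see \cite{BS98,BDL03} for a general method and for Neumann conditions. Funaki and Park \cite{FP24} treated general $D$ while the interface is smooth. For $D=\id$ and noise that is constant in space, the smooth regime was studied in \cite{Fun99,Web10,AAKM18}. In the same setting Lions and Souganidis \cite{LS19} proved convergence on $\RR^d$ for all times, under a hypothesis which forces $\gamma<\frac23$.

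Space-dependent noise was first handled in \cite{XZ26}. There the initial interface is smooth, the initial data are a specific travelling wave profile, and convergence holds up to a small random time. The bounds assumed on the noise force $\gamma<\frac49$. To go beyond the smooth regime one needs a weak formulation of the limit with a uniqueness theorem. The global results we know of for related flows with space-dependent noise concern graphs; see \cite{WZ26} and the references there.

We recall the coefficients of the limit from \cite{FP24,XZ26}. For $e\in\RR^d\setminus\{0\}$, let
\[
a_e(s):=e^\sft D(s)e\;,\qquad V_e(s):=-2\int_{-1}^sa_ef\;,\qquad\lambda(e):=\int_{-1}^1\sqrt{V_e}\;,
\]
\begin{equation}\label{e:mu}
b(e):=\frac1{\lambda(e)}\int_{-1}^1a_e\;,\qquad
\mu_{ij}(e):=\frac1{\lambda(e)}\int_{-1}^1\Big[D_{ij}\sqrt{V_e}-\frac{\partial_{e_i}V_e}2\,\partial_{e_j}\Big(\frac{a_e}{\sqrt{V_e}}\Big)\Big]\;.
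\end{equation}
Set $F(p,A):=\mu(p):A$. We consider the equation
\begin{equation}\label{LS}
\md w=\big(F(\nabla w,\nabla^2w)+h(x,\nabla w)\big)\,\md t+b(\nabla w)\,\sigma(x)\circ\md W\;,\qquad\partial_\nu w=0\;.
\end{equation}
For $h=0$ it says that every level set of $w$ follows the stochastic curvature flow of \cite{XZ26}. In \eqref{e:gammastar} we define, by an explicit recursion, a critical exponent
\[
\gamma_*\in\{1,\tfrac32,\tfrac53,\tfrac74,\dots\}\cup\{2\}\;,
\]
and, when $\gamma_*<2$, a deterministic function $h_*(x,p)\not\equiv0$. Our main result is the following.

\begin{thm}\label{thm:main}
Suppose that either $\gamma<\gamma_*$ and $h=0$, or $\gamma=\gamma_*<2$ and $h=h_*$. Almost surely, the following statements hold.
\begin{enumerate}[(i)]
\item For every $w_0\in C(\Ob)$, equation \eqref{LS} has a unique solution $w\in C([0,\infty)\times\Ob)$ with $w(0)=w_0$, in the sense of Definition~\ref{def:subflow}. It is the locally uniform limit of the viscosity solutions driven by $W^\delta$. The sign of $w$ depends only on the sign of $w_0$.
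\item Suppose that $u_\eps(0,\cdot)$ is bounded uniformly in $\eps$, and that
\begin{equation}\label{e:data}
\liminf_{\eps\to0}\,\min_E\,\pm\big(u_\eps(0,\cdot)-u_*\big)>0\qquad\text{for every compact }E\subset\{\pm w_0>0\}\;.
\end{equation}
Then $u_\eps\to\pm1$ locally uniformly on $\{(t,x)\in(0,\infty)\times\Ob:\pm w(t,x)>0\}$.
\item Let $(\Sigma_t)_{t\leq\tau}$ be a classical solution in the sense of Definition~\ref{def:classical}, on any interval $[0,\tau]$. If $w_0$ is negative inside $\Sigma_0$ and positive outside, then $\{w(t,\cdot)=0\}=\Sigma_t$ for $t\leq\tau$. Suppose also that the initial data are uniformly bounded and that, for some $\theta'>0$, one has $|u_\eps(0,\cdot)-\chi_{\Sigma_0}|\lesssim\eps^{\theta'}$ at distance at least $\eps^{\theta'}$ from $\Sigma_0$. Then, for some $\theta>0$,
\[
\sup_{t\in[0,\tau]}\|u_\eps(t,\cdot)-\chi_{\Sigma_t}\|_{L^2(\Omega)}\lesssim\eps^\theta\;.
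\]
\end{enumerate}
\end{thm}

Any fixed continuous datum $u_0$ satisfies \eqref{e:data} with $w_0=u_0-u_*$. Part (iii) applies to the flow and the initial data of \cite{XZ26}, so it contains the convergence statement of \cite[Theorem~1.2]{XZ26}; see Remarks~\ref{rmk:XZ} and~\ref{rmk:general}.

Part (ii) says nothing on $\{w=0\}$, and without noise this set can develop an interior \cite{ES91}. Selection by noise is known for particular planar curves and noise that is constant in space \cite{DLN01,SY04}. We prove it in every dimension for a large class of interfaces.

\begin{thm}\label{thm:fat}
In the setting of Theorem~\ref{thm:main}, let $w_0$ be deterministic and $\Gamma_0=\{w_0=0\}$. Assume that
\begin{enumerate}[(a)]
\item there is $\ell\in\RR^m$ with $\ell\cdot\sigma>0$ on $\Gamma_0$;
\item there is $N_0$ such that, for all small $r$ and all $x\in\Gamma_0$, the set $\{w_0>0\}$ contains a closed ball of radius $r$ whose centre is within $N_0r$ of $x$.
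\end{enumerate}
Then $\PP(w(t,x)=0)=0$ for all $t>0$ and $x\in\Ob$. Almost surely, $\{w(t,\cdot)=0\}$ has empty interior for every $t$. For data as in Theorem~\ref{thm:main}(ii) and every $t>0$, almost surely
\[
u_\eps(t,\cdot)\to\sgn w(t,\cdot)\ \text{ in }L^2(\Omega)\;,\qquad u_\eps\to\sgn w\ \text{ in }L^2([0,t]\times\Omega)\;.
\]
\end{thm}

Condition (b) holds if $\Gamma_0$ is a Lipschitz hypersurface across which $w_0$ changes sign. It also holds for two touching balls. The last statement shows that the range of $\gamma$ in Theorem~\ref{thm:main} cannot be enlarged.

\begin{prop}\label{prop:sharp}
Suppose $\sigma\not\equiv0$.
\begin{enumerate}[(i)]
\item If $D$ is even and $f$ is odd, then $\gamma_*=2$. There are examples with $D=\id$ and $\gamma_*=1$.
\item Let $\gamma_*<\gamma<2$ and $t_\eps:=\eps^{(\gamma-\gamma_*)/(2-\gamma_*)}$. Take data as in Theorem~\ref{thm:main}(ii), where $w_0$ is the signed distance to the boundary $\Sigma_0$ of a smooth set $\vV_0\Subset\Omega$. Let $\Sigma^*_t$ be the zero set of the local smooth solution of $\partial_t\phi=h_*(x,\nabla\phi)$, $\phi(0)=w_0$. Then, almost surely, $u_\eps(t_\eps t,\cdot)\to\chi_{\Sigma^*_t}$ in $L^2(\Omega)$ for small $t>0$. Thus the interface moves by a macroscopic amount in a vanishing time, unless $h_*(x,\nabla w_0)$ vanishes on $\Sigma_0$.
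\item Let $\gamma\geq2$, and fix an open space-time cylinder on which $\sigma\not\equiv0$. The probability that $u_\eps$ converges uniformly on it to $1$ or to $-1$ is zero.
\end{enumerate}
\end{prop}

In particular, for the standard Allen-Cahn equation the admissible range is exactly $\gamma<2$. We do not obtain a rate of convergence after singularities. Nor do we know whether (a) can be weakened to $\sigma\neq0$ on $\Gamma_0$.

\subsection*{Notation}

Constants implicit in $\lesssim$ and $O(\cdot)$ may depend on the time horizon $T$ and on the realisation of $W$, but not on $\eps$. We write $\nabla$ for spatial derivatives, and $K_t$ for the time slice of a space-time set $K$. The distance to the empty set is infinite. The function $\chi_\Sigma$ equals $-1$ inside $\Sigma$ and $1$ outside.

A \emph{cylinder} is a set $Q=[s,s']\times E$ with $s\geq0$ and $E\subset\Ob$ compact. Its parabolic boundary is $\partial_pQ=(\{s\}\times E)\cup([s,s']\times\partial E)$, where $\partial E$ is taken relative to $\Ob$.

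\subsection*{Organisation of the article}

Section~\ref{sec:strategy} explains the strategy, defines solutions and states the general results which imply Theorem~\ref{thm:main}(i). In Section~\ref{sec:profile} we compute the speed of the front to arbitrary order. Section~\ref{sec:conv} contains the proofs of Theorem~\ref{thm:main}(ii)--(iii) and Proposition~\ref{prop:sharp}. The general results are proved in Section~\ref{sec:wp}, and Theorem~\ref{thm:fat} in Section~\ref{sec:fat}.

\section{Main strategy and statements about general level set equations}\label{sec:strategy}

\subsection{The main difficulty and the strategy}

Equation \eqref{LS} belongs to the class for which Lions and Souganidis \cite{LS98} introduced pathwise viscosity solutions. For second-order equations whose rough Hamiltonian depends on $x$, comparison is known under structural hypotheses, for instance for linear Hamiltonians \cite{CFO11} or for a single quadratic one \cite{FGLS17}. See \cite{See18,Sou19} for surveys, and \cite{GS21} for the Neumann problem on convex domains. Our Hamiltonians $b(p)\sigma_j(x)$ need not be convex and need not commute. They may change sign, and they are singular at $p=0$.

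The method of Lions and Souganidis is to replace the usual penalisation by a smooth solution of the doubled first-order equation. The obstacle is that the lifespan of this solution may shrink as the penalisation gets stronger. Our observation is that this does not happen for Hamiltonians which are homogeneous of degree one. We transport the function $|x-y|$ itself. In logarithmic polar coordinates around the diagonal its characteristics are uniformly close to the identity, so it stays smooth off the diagonal for a fixed time. This gives an avoidance principle, and hence uniqueness.

We then compare $u_\eps$ with profiles built on surfaces that are moved by the characteristics. No parabolic equation has to be solved for these surfaces. At level $\eps$ we use the characteristics of the full speed of the front, which is a nonlinear function of $\xi_\eps$ and its time derivatives. The large nonlinear terms then only need to be small as rough paths, and this gives the whole range of $\gamma$.

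We first record the structure of $F$. The function $V_e(s)/(1-s^2)^2$ is smooth and positive for $s\in[-1,1]$ and $e\neq0$. For $q\in\RR^d$ put $l:=q\cdot\nabla_eV_e/(2V_e)$. Expanding \eqref{e:mu} gives
\[
q^\sft\mu(e)q=\frac1{\lambda(e)}\int_{-1}^1\sqrt{V_e}\;(q-le)^\sft D\,(q-le)\;;
\]
compare \cite[Section~2]{FP24}. Since $l=1$ for $q=e$, the symmetric part of $\mu(e)$ is non-negative with kernel $\RR e$. Its square root $S(e)$ is therefore smooth, even and homogeneous of degree zero, and
\begin{equation}\label{e:F}
F(p,A)=\tr\big(S(p)AS(p)\big)\;,\qquad S(p)p=0\;.
\end{equation}

\subsection{Contact flows, barriers and subflows}

Fix a compact set $\Omega_0\subset\Omega$ containing the support of $\sigma$. A \emph{Hamiltonian} is a function $H(t,x,p)$ which is smooth for $p\neq0$, positively homogeneous of degree one in $p$, and zero for $x\notin\Omega_0$. Its flow $\Theta_t=(X_t,P_t)$ on $\RR^d\times(\RR^d\setminus\{0\})$ is given by $\dot X=-D_pH$, $\dot P=D_xH$ and $\Theta_0=\id$.

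\begin{defn}
For families of diffeomorphisms of $\RR^d\times(\RR^d\setminus\{0\})$, we write $\Theta^n\to\Theta$ if the maps and their inverses converge in $C^\infty_{loc}$, locally uniformly in $t\geq0$. A \emph{contact flow} is a limit of flows of Hamiltonians.
\end{defn}

Write $\Theta_{s,t}=\Theta_t\circ\Theta_s^{-1}=(X_{s,t},P_{s,t})$. This map fixes $(x,p)$ when $x\notin\Omega_0$. Its components are homogeneous in $p$ of degrees zero and one. By Euler's relation it preserves the form $p\cdot\md x$, that is,
\begin{equation}\label{e:contact}
P_{s,t}^\sft D_xX_{s,t}=p^\sft\;,\qquad P_{s,t}^\sft D_pX_{s,t}=0\;.
\end{equation}
We set $[\Theta]_{s,t}:=\|X_{s,t}-x\|_{C^3(\RR^d\times\mathbb S^{d-1})}$. The \emph{reflected flow} $\check\Theta$ is $\Theta$ conjugated by $p\mapsto-p$. It corresponds to $\check H(t,x,p)=-H(t,x,-p)$.

We use the following standard fact \cite[Section~8.9]{FH20}, applied in the coordinates $(x,p/|p|,\log|p|)$. Let $H_1,\dots,H_n$ be time-independent Hamiltonians, and let $\mathbf Z$ be a geometric $\alpha$-H\"older rough path with $\alpha\in(\frac13,\frac12)$. Then
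\begin{equation}\label{e:RDE}
\md X=-\sum_jD_pH_j(X,P)\,\md\mathbf Z^j\;,\qquad\md P=\sum_jD_xH_j(X,P)\,\md\mathbf Z^j
\end{equation}
defines a contact flow. On bounded sets of rough paths, this flow, its inverse and each of their derivatives are Lipschitz functions of $\mathbf Z$ for the inhomogeneous rough path metric. The flow attached to \eqref{LS} has Hamiltonians $(b\,\sigma,h)$, and $\mathbf Z$ is the Stratonovich lift of $(W_t,t)$.

Let $O$ be open and bounded, and let $\phi_0$ be smooth near $\overline O$ with $\nabla\phi_0\neq0$. Take a time interval containing $s$ on which $y\mapsto X_{s,t}(y,\nabla\phi_0(y))$ is an embedding of $\overline O$; every short interval will do. The \emph{test function} with datum $\phi_0$ at time $s$ is defined by
\[
\phi\big(t,X_{s,t}(y,\nabla\phi_0(y))\big):=\phi_0(y)\;,\qquad y\in O\;.
\]
By \eqref{e:contact}, its gradient at this point is $P_{s,t}(y,\nabla\phi_0(y))$. So $\phi$ is locally also the test function with datum $\phi(t_0,\cdot)$ at any other time $t_0$. For the flow of a Hamiltonian $H$, it solves $\partial_t\phi=H(t,x,\nabla\phi)$.

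The next definition combines these test functions, which come from \cite{LS98}, with the geometric formulations of \cite{Ilm94,BS98,BDL03}.

\begin{defn}\label{def:subflow}
A \emph{barrier} on a cylinder $Q=[s,s']\times E$ is a function $\rho\in C(Q)$ which near its zero set has the form $\phi+\psi(t)$, where $\phi$ is a test function with datum at time $s$ and $\psi\in C^1$. On $\{\rho=0\}$ we require
\begin{equation}\label{e:barrier}
\psi'>F(\nabla\phi,\nabla^2\phi)\;,\qquad\text{and}\qquad\partial_\nu\phi>0\ \text{ if }x\in\partial\Omega\;.
\end{equation}
A closed set $K\subset[0,\infty)\times\Ob$ is a \emph{subflow} for $\Theta$ if every barrier which is positive on $K\cap\partial_pQ$ is positive on $K\cap Q\cap\{t<s'\}$. A continuous function $w$ is a \emph{solution} for $\Theta$ if, for all $c\in\RR$, the set $\{w\geq c\}$ is a subflow for $\Theta$ and the set $\{w\leq c\}$ is a subflow for $\check\Theta$.
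\end{defn}

\begin{lem}\label{lem:perturb}
Let $\rho$ be a barrier for $\Theta$, and let $\Theta^n\to\Theta$. There are $\zeta_0>0$ and continuous functions $\rho^n$, converging uniformly to $\rho$, with the following property. For large $n$, on $\{|\rho^n|\leq\zeta_0\}$ one has $\rho^n=\phi^n+\psi$, where $\phi^n$ is a test function for $\Theta^n$. There the spatial derivatives of $\phi^n$ are bounded, $|\nabla\phi^n|\gtrsim1$, and \eqref{e:barrier} holds, all uniformly in $n$.
\end{lem}

\begin{proof}
Let $\phi^n$ have the same datum as $\phi$. Embeddings of a compact set are stable under $C^1$ perturbations, so $\phi^n\to\phi$ with all spatial derivatives near $\{\rho=0\}$. Take $\rho^n=\rho+\vartheta(\rho)(\phi^n-\phi)$, where the cut-off $\vartheta$ has small support and equals one near zero.
\end{proof}

To deal with the boundary we use a weight, as is usual for Neumann problems \cite{Bar99}. Choose $\Lambda_0\geq1$ such that $\nu(x)\cdot(x-y)>-\Lambda_0|x-y|^2$ for $x\in\partial\Omega$ and $y\in\Ob\setminus\{x\}$. Fix $k\in C_c^\infty(\RR^d\setminus\Omega_0)$ with $|k|\leq\frac1{10}$, with $k\leq0$ in $\Omega$, and with $k=0$ and $\partial_\nu k=\Lambda_0$ on $\partial\Omega$. For $y\in\Ob$,
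\begin{equation}\label{e:dy}
d_y(x):=e^{k(x)}|x-y|\qquad\text{satisfies}\qquad\partial_\nu d_y>0\ \text{ on }\partial\Omega\setminus\{y\}\;.
\end{equation}

\begin{lem}\label{lem:cone}
There are deterministic constants $c_0,r_0,C_0>0$ with the following property. Let $y\in\Ob$, $N\geq6$ and $0<R\leq r_0/N$, and suppose $[\Theta]_{s,t}\leq c_0R$ for $t\in[s,s']$. Then there is $\phi\in C([s,s']\times\Ob)$ such that $|\phi-(2R\vee d_y)\wedge NR|\leq R/4$. On $\{2R<\phi<NR\}$ it is a test function satisfying
\[
\tfrac12\leq|\nabla\phi|\leq2\;,\qquad|F(\nabla\phi,\nabla^2\phi)|<C_0/R\;,\qquad\partial_\nu\phi>0\ \text{ on }\partial\Omega\;.
\]
\end{lem}

\begin{proof}
If $r_0$ is small, then on $\{R/2\leq|x-y|\leq3r_0\}$ we have $\frac34\leq|\nabla d_y|\leq\frac54$ and $|\nabla^jd_y|\leq CR^{1-j}$ for $1\leq j\leq3$. So the $j$-th derivatives of $X_{s,t}(x,\nabla d_y(x))-x$ are at most $Cc_0R^{1-j}$ for $0\leq j\leq2$. For small $c_0$, the test function with datum $d_y$ on $\{R<|x-y|<2r_0\}$ therefore exists on $[s,s']$ and obeys the stated bounds. It equals $d_y$ outside $\Omega_0$. Truncate it at the levels $2R$ and $NR$, and extend it by these constants.
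\end{proof}

Take $N=6$ in the lemma and suppose $s'-s\leq R^2/(2C_0)$. Then
\begin{equation}\label{e:ball}
\rho:=\phi-4R+C_0(t-s)/R
\end{equation}
is a barrier on $[s,s']\times\Ob$. It is at least $R/4$ where $|x-y|\geq5R$, and negative where $|x-y|\leq3R$. Hence every subflow satisfies
\begin{equation}\label{e:nonuc}
\dist(y,K_s)\geq5R\quad\Longrightarrow\quad\dist(y,K_t)>3R\quad\text{for }t\in[s,s')\;.
\end{equation}

\subsection{Well-posedness and stability}

The following two theorems are proved in Section~\ref{sec:wp}.

\begin{thm}[Avoidance]\label{thm:avoid}
For every contact flow $\Theta$ and $T>0$ there is $c>0$ such that, if $K$ is a subflow for $\Theta$ and $L$ is a subflow for $\check\Theta$, then
\[
\dist(K_t,L_t)\geq c\,\big(1\wedge\dist(K_s,L_s)\big)\;,\qquad0\leq s\leq t\leq T\;.
\]
\end{thm}

\begin{thm}[Well-posedness]\label{thm:wp}
For every contact flow $\Theta$ and $w_0\in C(\Ob)$, there is a unique solution $w$ with $w(0)=w_0$. Moreover:
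\begin{enumerate}
\item If $\Theta$ is the flow of a Hamiltonian $H$, then $w$ is the viscosity solution of
\begin{equation}\label{e:visc}
\partial_tw=F(\nabla w,\nabla^2w)+H(t,x,\nabla w)\;,\qquad\partial_\nu w=0\;.
\end{equation}
\item If $\Theta^n\to\Theta$ and $w_0^n\to w_0$ uniformly, then $w^n\to w$ locally uniformly.
\item Every subflow $K$ for $\Theta$ with $K_0\subset\{w_0\geq0\}$ is contained in $\{w\geq0\}$. The sign of $w$ depends only on the sign of $w_0$.
\end{enumerate}
\end{thm}

The lifts of $W^\delta$ converge almost surely to the Stratonovich lift of $W$ (see the proof of Proposition~\ref{prop:flows}). So Theorem~\ref{thm:wp} implies Theorem~\ref{thm:main}(i). Following \cite{BKMZ20,XZ26}, we define classical solutions by pulling back along the characteristics.

\begin{defn}\label{def:classical}
Hypersurfaces $\Sigma_t=\partial\vV_t$, with $\vV_t\Subset\Omega$, form a \emph{classical solution} on $[0,\tau]$ if this interval is a finite union of intervals $[s,s']$ with the following property. There is a function $v$ on an open subset of $[s,s']\times\RR^d$, with compact zero set, such that:
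\begin{enumerate}
\item $\nabla^jv$ for $j\leq4$ and $\partial_t\nabla^jv$ for $j\leq2$ are continuous, $\nabla v\neq0$, and each map $\widehat X_t:=X_{s,t}(\cdot,\nabla v(t,\cdot))$ is an embedding;
\item $\widetilde v(t,\cdot):=v(t,\cdot)\circ\widehat X_t^{-1}$ has zero set $\Sigma_t$ and is negative on the side of $\vV_t$;
\item $\partial_tv=F(\nabla\widetilde v,\nabla^2\widetilde v)\circ\widehat X_t$ on $\{v=0\}$.
\end{enumerate}
\end{defn}

\begin{rmk}\label{rmk:XZ}
The flow of \cite[Theorem~3.8]{XZ26} is of this kind. Its signed distance function, say $r$, is built in \cite[Lemmas~2.5 and~5.6]{XZ26} from a function $v$ with the above regularity, using the characteristics $(X,U,P)$ of $H=b(p)\sigma(x-up)$. The set $\{U=0\}$ is invariant. On it, $(X,IP)$ solves \eqref{e:RDE}, where $I=\exp(-\int D_uH\circ\md W)$. Thus $r$ and $\widetilde v$ have the same zero set, and $\nabla\widetilde v=I\nabla r$ there. On $\{v=0\}$ the transformed equation of \cite{XZ26} reads $\partial_tv=I\,F(\nabla r,\nabla^2r)$, which by \eqref{e:F} is condition~3.
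\end{rmk}

\section{Derivation of the effective Hamiltonian}\label{sec:profile}

In this section and in Section~\ref{sec:super}, $\gamma$ is any number in $(0,2)$.

\subsection{Linearisation and expansion of the profile equation}

Let $U_0(z,e)$ solve $a_e(U_0)\partial_zU_0=\sqrt{V_e(U_0)}$ with $U_0(0,e)=0$. This is the standing wave: $(a_e(U_0)U_0')'+f(U_0)=0$ and $U_0(\pm\infty)=\pm1$, where primes on profiles denote $\partial_z$. Set
\[
\omega:=1-U_0^2\;,\qquad Y:=a_e(U_0)U_0'\;,\qquad\lL U:=(a_e(U_0)U)''+f'(U_0)U\;.
\]
Then $\lL U_0'=0$, $\lL^*Y=0$ and $\langle U_0',Y\rangle=\lambda(e)$, with the scalar product of $L^2(\md z)$. Let $\eE_0$ be the set of smooth functions of $(z,e)$ which, together with all their derivatives, are $O(\omega^\kappa)$ for every $\kappa<1$, locally uniformly in $e\neq0$. Let $\eE$ be the set of sums $g_0(e)+g_1(e)U_0+g$ with $g_0,g_1$ smooth and $g\in\eE_0$.

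\begin{lem}\label{lem:lin}
The functions $U_0'$ and $\omega$ are comparable and decay exponentially. The set $\eE$ is an algebra which is closed under differentiation and contains every smooth function of $(U_0,e)$. For $G\in\eE$ there is a unique pair $(U,c)$, with $U\in\eE$ and $c=c(e)$, such that
\[
\lL U=c\,U_0'-G\;,\qquad U(0,e)=0\;.
\]
It satisfies $c=\langle G,Y\rangle/\lambda$ and $U(\pm\infty)=-G(\pm\infty)/f'(\pm1)$.
\end{lem}

\begin{proof}
We have $U_0'=\omega\,r(U_0,e)$ with $r$ smooth and positive. So $U_0=\tanh y$, where $y'=r(\tanh y,e)$. The $e$-derivatives of $y$ solve linear equations with an integrable coefficient. By induction, all derivatives of $y$ grow at most polynomially. Hence every derivative of $\omega^{\pm1}$ is bounded by a polynomial times $\omega^{\pm1}$, and the derivatives of $U_0$ lie in $\eE_0$. A smooth function of $(U_0,e)$ is an affine function of $U_0$ plus $\omega$ times a smooth function of $(U_0,e)$. This proves the first two assertions.

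Pairing the equation with $Y$ determines $c$. After subtracting from $U$ an affine function of $U_0$ with the right limits, we have to solve $\lL U=\widetilde G$ with $\widetilde G\in\eE_0$ and $\langle\widetilde G,Y\rangle=0$. As in \cite[Lemma~2.1]{FP24}, a solution is
\[
U(z)=U_0'(z)\int_0^zY^{-2}(z_1)\int_{-\infty}^{z_1}\widetilde GY\;\md z_2\,\md z_1\;.
\]
For $z_1>0$ the inner integral equals $-\int_{z_1}^\infty\widetilde GY$. So it is $O(\omega^{1+\kappa})$ with all derivatives, for each $\kappa<1$, and $U\in\eE_0$ follows. The bounded kernel of $\lL$ is spanned by $U_0'$, which gives the normalisation and uniqueness.
\end{proof}

For $G=1$ we obtain $c=b$, and we call the solution $U_1$. For
\[
G=\Psi_{ij}:=D_{ij}(U_0)U_0'+\big((\partial_{e_i}a_e)(U_0)\,\partial_{e_j}U_0\big)'
\]
one has $c=\mu_{ij}$, by \cite[Section~2]{FP24} or \cite[Lemma~3.6]{XZ26}. We call this solution $U^{ij}$. It vanishes at $z=\pm\infty$.

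We next let the forcing depend on time. Introduce variables $\eta=(\eta_0,\eta_1,\dots)$, which stand for the forcing and its time derivatives, and give $\eta_i$ the weight $2i+1$. The operator $\dD:=\sum_i\eta_{i+1}\partial_{\eta_i}$ raises weights by two. We look for formal series
\[
\uU=U_0+\sum_{\alpha\neq0}U_\alpha(z,e)\,\eta^\alpha\;,\qquad\fc=\sum_{\alpha\neq0}c_\alpha(e)\,\eta^\alpha\;,\qquad U_\alpha\in\eE\;,\quad U_\alpha(0,e)=0\;,
\]
which annihilate
\begin{equation}\label{e:R}
\mathcal R:=\dD\uU+\fc\,\uU'-\big(a_e(\uU)\,\uU'\big)'-f(\uU)-\eta_0\;.
\end{equation}
The coefficient of $\eta^\alpha$ gives $\lL U_\alpha=c_\alpha U_0'-G_\alpha$, where $G_\alpha\in\eE$ involves only terms of lower weight. By Lemma~\ref{lem:lin} there is a unique solution. It starts with $\uU=U_0+U_1\eta_0+\cdots$ and $\fc=b\,\eta_0+\cdots$. By induction, the limits $U_\alpha(\pm\infty)$ do not depend on $e$.

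Uniqueness has two consequences. First, rescaling $z$ shows that each $c_\alpha$ is even and positively homogeneous of degree one. Second, the series for the coefficients $D(-s)$ and $-f(-s)$ are
\begin{equation}\label{e:reflect}
-\uU(-z,e,-\eta)\qquad\text{and}\qquad-\fc(e,-\eta)\;.
\end{equation}

\subsection{The critical exponent and convergence of the characteristics}

Write $\dot W^\delta_t=\delta^{-1/2}g(t/\delta)$. The process $g$ is the convolution of $J$ with a white noise. It is smooth, stationary and Gaussian, it has finite range of dependence, and its law does not depend on $\delta$. With $\beta:=\eps^{1-\gamma/2}$, put
\[
\eta_i^\eps(t,x):=(\eps^2\partial_t)^i(\eps\xi_\eps)=\beta^{2i+1}\,\sigma(x)\cdot g^{(i)}(t/\delta)\;.
\]
A monomial of odd weight has odd degree, and hence mean zero. We define
\begin{equation}\label{e:gammastar}
\begin{gathered}
h_n(x,p):=\sum_{\alpha\text{ of weight }2n}c_\alpha(p)\;\EE\prod_i\big(\sigma(x)\cdot g^{(i)}(0)\big)^{\alpha_i}\;,\\
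n_*:=\inf\{n\geq1:h_n\not\equiv0\}\;,\qquad\gamma_*:=2-\frac1{n_*}\;,\qquad h_*:=h_{n_*}\;,
\end{gathered}
\end{equation}
with $\gamma_*=2$ if all $h_n$ vanish.

Let $\theta_1:=(2-\gamma)/4$. From now on $\uU$ and $\fc$ are truncated at a fixed weight $N\geq1/\theta_1$. Note that $N\geq2n_*$ if $\gamma\geq\gamma_*$. The \emph{effective Hamiltonian} and the two bulk states are
\[
H^\eps(t,x,p):=\eps^{-1}\fc\big(p,\eta^\eps(t,x)\big)\;,\qquad\uU_\pm(t,x):=\uU\big(\pm\infty,\eta^\eps(t,x)\big)\;.
\]
Let $\Theta^\eps$ be the flow of $H^\eps$. Since $W$ is H\"older continuous of every order below $\frac12$, almost surely $|g^{(i)}(t/\delta)|\lesssim\eps^{-\iota}$ on $[0,T]$ for every $\iota>0$. Hence $|\nabla^j\eta^\eps_i|\lesssim\eps^{(2i+1)\theta_1}$. The Taylor series of $\mathcal R$ now contains only weights above $N$. For every $\theta_0\leq\theta_1$ we get
\begin{equation}\label{e:small}
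|\nabla^j\eta_i^\eps|\lesssim\eps^{\theta_0}\;,\qquad|\mathcal R(z,e,\eta^\eps)|\lesssim\eps^{1+\theta_0}\;,
\end{equation}
uniformly in $z$, in $(t,x)\in[0,T]\times\Ob$, and locally in $e$.

\begin{prop}\label{prop:flows}
Let $\gamma$ and $h$ be as in Theorem~\ref{thm:main}, and let $\Theta$ be the flow attached to \eqref{LS}. Almost surely $\Theta^\eps\to\Theta$, with an error $O(\eps^{\theta_2})$ for some $\theta_2>0$. If instead $\gamma_*<\gamma<2$, then almost surely $(\Theta^\eps_{t_\eps t})_{t\geq0}$ converges to the flow of $h_*$.
\end{prop}

\begin{proof}
Expand the monomials in the components of the $g^{(i)}$ and subtract their means. Since $\eps^{-1}\beta=\delta^{-1/2}$, we obtain a finite sum
\begin{equation}\label{e:decomp}
H^\eps=b(p)\sigma(x)\cdot\dot W^\delta+\sum_I\beta^{m_I}H_I(x,p)\,\dot Z^I+\sum_{n_*\leq n\leq N/2}\eps^{n(2-\gamma)-1}h_n(x,p)\;.
\end{equation}
Here $m_I\geq1$, the $H_I$ are fixed Hamiltonians, and $\dot Z^I_t=\delta^{-1/2}G_I(t/\delta)$, where $G_I$ is a centred polynomial in $g$ and its derivatives.

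Let $(Z,\mathbb Z)$ be the canonical lift of $(W^\delta,(Z^I)_I)$. Its derivative is $\delta^{-1/2}G(t/\delta)$, where $G$ is centred and stationary with finite range of dependence. The expectation of a product of two or four values of $G$ vanishes unless each time is within a fixed distance of another one. In $[0,l]^2$ and $[0,l]^4$, such configurations have measure $O(l)$ and $O(l^2)$ respectively. Taking $l=|t-s|/\delta$ gives
\[
\EE|Z_t-Z_s|^2\leq C|t-s|\;,\qquad\EE|\mathbb Z_{s,t}|^2\leq C|t-s|^2\;.
\]
By Gaussian hypercontractivity and Kolmogorov's criterion for rough paths \cite[Theorem~3.1]{FH20}, all moments of $\|Z\|_\alpha+\|\mathbb Z\|_{2\alpha}$ are bounded uniformly in $\delta$, for $\alpha<\frac12$.

Almost surely $|\dot Z|+|\partial_\delta\dot Z|$ is bounded by a power of $1/\delta$. So for small $c>0$, the above norms vary by $O(1)$ between consecutive points of the grid $\delta_j=j^{-c}$. The Borel--Cantelli lemma on this grid gives, almost surely and for all small $\eps$,
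\[
\|Z\|_\alpha+\|\mathbb Z\|_{2\alpha}\lesssim\eps^{-\iota}\qquad\text{for every }\iota>0\;.
\]
The lift of $W^\delta$ converges to the Stratonovich lift of $W$ at a polynomial rate in every $L^q$ \cite{FR14}. By the same grid argument it does so almost surely; see also \cite[Proposition~2.2]{XZ26}.

The exponent $n(2-\gamma)-1$ is positive for $n\geq n_*$ and $\gamma\leq\gamma_*$, except that it is zero for $n=n_*$ and $\gamma=\gamma_*$. Therefore the path
\[
\big(W^\delta,\ (\beta^{m_I}Z^I)_I,\ (\eps^{n(2-\gamma)-1}t)_n\big)
\]
converges as a rough path, at a polynomial rate. In the limit only $W$ survives, together with $t$ in the slot $n_*$ when $\gamma=\gamma_*$. The iterated integrals involving $t$ are Young integrals and converge too. The first claim follows from the continuity of \eqref{e:RDE}.

If $\gamma>\gamma_*$, then $t_\eps=\eps^{1-n_*(2-\gamma)}$. After the time change, $Z$ and $\mathbb Z$ gain factors $t_\eps^\alpha$ and $t_\eps^{2\alpha}$, and only $t$ in the slot $n_*$ survives.
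\end{proof}

We fix $\theta_0\in(0,\frac14)$ smaller than $\theta_1$, and smaller than $\theta_2$ when the latter is defined.

\begin{rmk}\label{rmk:general}
The proof of Theorem~\ref{thm:main} uses the noise only through \eqref{e:small} and Proposition~\ref{prop:flows}. Consider any smooth approximations with $|\dot W^\eps|\lesssim\eps^{-\kappa}$ and $|\ddot W^\eps|\lesssim\eps^{-2\kappa}$, whose lifts converge to the Stratonovich lift at a polynomial rate. If $\kappa<\frac12$, both inputs hold with $N=1$, so the theorem holds with $h=0$. In \cite{XZ26} it is assumed that $\kappa<\frac13$.
\end{rmk}

\section{Convergence to the stochastic curvature flow}\label{sec:conv}

\subsection{Construction of super-solutions}\label{sec:super}

Fix a realisation of the noise and a horizon $T$, and take $\eps$ small. Let
\[
\nN v:=\partial_tv-\dv(D(v)\nabla v)-\eps^{-2}f(v)-\eps^{-1}\xi_\eps\;.
\]
We use comparison in the following form, proved by looking at a first point of contact. Suppose that $v>u_\eps$ on $\partial_pQ$, that $\partial_\nu v>0$ on $\partial\Omega$, and that $\nN v>0$ wherever $v=u_\eps$. Then $v>u_\eps$ on $Q$.

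For $M>1$ we have $f(M)<0<f(-M)$, and $\eps\xi_\eps\to0$. So by the maximum principle, solutions with uniformly bounded data stay uniformly bounded. By \eqref{e:R} and \eqref{e:small},
\[
\uU_\pm=\pm1+O(\eps^{\theta_0})\;,\qquad\nN\uU_\pm=O(\eps^{\theta_0-1})\;,
\]
and $\uU_\pm=\pm1$ near $\partial\Omega$.

It suffices to prove upper bounds. Indeed, $-u_\eps$ solves \eqref{SAC} with $D(-s)$, $-f(-s)$ and $-\sigma$. This problem has the same $F$, and by \eqref{e:reflect} its effective Hamiltonian is $\check H^\eps$.

The first lemma describes the relaxation to the bulk states.

\begin{lem}\label{lem:bulk}
Fix $A_+>0$ and $0<A_-<1+u_*$. Let $s\leq T$, $y\in\Ob$ and $0\leq A\leq A_\pm$. If $u_\eps(s,x)\leq\pm1+A$ for $|x-y|\leq2\eps^{1/8}$, then for $t\in[s,s+\eps^{3/2}]$,
\[
u_\eps(t,y)\leq\uU_\pm(t,y)+C\eps^{1+\theta_0}+(A+C\eps^{\theta_0})\,e^{-c(t-s)/\eps^2}\;.
\]
The constants are uniform in $s$, $y$ and $A$. In particular,
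\begin{equation}\label{e:global}
\uU_--C\eps^{1+\theta_0}\leq u_\eps\leq\uU_++C\eps^{1+\theta_0}\qquad\text{on }[\eps^{3/2},T]\times\Ob\;.
\end{equation}
\end{lem}

\begin{proof}
There is $c>0$ such that $f(u+q)-f(u)\leq-2cq$ for $u$ close to $\pm1$ and $0\leq q\leq A_\pm+c$. Take $v=\uU_\pm+q+\mathfrak e$, where
\begin{align*}
q&=C_1\eps^{1+\theta_0}+(A+C_1\eps^{\theta_0})\,e^{-c(t-s)/\eps^2}\;,\\
\mathfrak e&=\exp\big(\eps^{-1}(d_y^2-\eps^{1/4})+k+C_2\eps^{-2}(t-s)\big)\;.
\end{align*}
For $|x-y|\geq2\eps^{1/8}$ the function $\mathfrak e$ is exponentially large. So $v>u_\eps$ at time $s$ if $C_1$ is large. By \eqref{e:dy}, $\partial_\nu v>0$. At a contact point $\mathfrak e$ is bounded, so there
\[
|\dv(D(v)\nabla v)|\leq C+C\eps^{-2}\mathfrak e\;,\qquad f(v)-f(\uU_\pm)\leq-2cq+C\mathfrak e\;.
\]
Hence $\nN v\geq c\eps^{-2}q+(C_2-C)\eps^{-2}\mathfrak e-C\eps^{\theta_0-1}$, which is positive for large $C_1$ and $C_2$. Finally, $\mathfrak e(t,y)\leq\exp(-\eps^{-3/4}+C_2\eps^{-1/2})$ on the time interval considered.
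\end{proof}

The second lemma describes the propagation of the front. The ansatz extends those of \cite{FP24,XZ26}. We do not need $|\nabla\rho_\eps|=1$.

\begin{lem}\label{lem:front}
Let $Q\subset[\eps^{3/2},T]\times\Ob$ be a cylinder and let $\varsigma\in[\eps^{\theta_0/2},1]$, both possibly depending on $\eps$. Let $\rho_\eps\in C(Q)$. Assume that the following hold on $\{|\rho_\eps|<\zeta_1\}$ for some fixed $\zeta_1>0$, uniformly in $\eps$:
\begin{enumerate}
\item $\rho_\eps$ is bounded in $C^4_x$, $|\nabla\rho_\eps|\gtrsim1$, and $\partial_\nu\rho_\eps\gtrsim1$ on $\partial\Omega$;
\item $g_\eps:=\partial_t\rho_\eps-H^\eps(t,x,\nabla\rho_\eps)$ is bounded in $C_x^2$, and
\[
g_\eps\geq F(\nabla\rho_\eps,\nabla^2\rho_\eps)+\varsigma\,b(\nabla\rho_\eps)-C|\rho_\eps|\;.
\]
\end{enumerate}
If $u_\eps\leq\uU_-+C\eps^{1+\theta_0}$ on $\partial_pQ\cap\{\rho_\eps\leq\eps^{1/2}\}$, then $u_\eps\leq-1+O(\eps^{\theta_0})$ on $Q\cap\{\rho_\eps\leq-\eps^{1/2}\}$.
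\end{lem}

\begin{proof}
Write $\rho=\rho_\eps$ and $e=\nabla\rho$, and sum over repeated indices. Set
\[
\mathsf V(z,t,x):=\uU(z,e,\eta^\eps)+\eps\,\mathsf C\;,\qquad\mathsf C:=U^{ij}(z,e)\,\partial_{ij}\rho+\varsigma\,U_1(z,e)\;.
\]
Its limits as $z\to\pm\infty$ are $\mathsf V_\pm=\uU_\pm+\varsigma\eps/|f'(\pm1)|$. Let $v_0=\mathsf V(\rho/\eps,t,x)$ where $|\rho|\leq\zeta_1/3$, and $v_0=\mathsf V_\pm$ where $\pm\rho\geq2\zeta_1/3$. In between, interpolate with a smooth cut-off in $\rho$. There the two expressions are exponentially close, together with their derivatives.

\emph{The equation.} We have $\nN\mathsf V_\pm=\varsigma/\eps+O(\eps^{\theta_0-1})$, so the same holds for $v_0$ where $|\rho|\geq\zeta_1/3$. In the remaining region, \eqref{e:small} gives $|\nabla^j\partial_t\rho|\lesssim\eps^{\theta_0-1}$ for $j\leq2$. Also $\mathsf V=U_0+O(\eps^{\theta_0})$, with two derivatives in $(z,x)$. The chain rule yields
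\begin{align*}
\partial_tv_0&=\eps^{-2}\big(\fc\,\uU'+\dD\uU\big)+\eps^{-1}U_0'\,g_\eps+O(\eps^{\theta_0-1})\;,\\
\dv(D(v_0)\nabla v_0)&=\eps^{-2}\big(a_e(\mathsf V)\mathsf V'\big)'+\eps^{-1}\Big(D_{ij}(\mathsf V)\mathsf V'\partial_{ij}\rho+2e_i\partial_{x_j}\big(D_{ij}(\mathsf V)\mathsf V'\big)\Big)+O(1)\\
&=\eps^{-2}\big(a_e(\mathsf V)\mathsf V'\big)'+\eps^{-1}\Psi_{ij}\,\partial_{ij}\rho+O(\eps^{\theta_0-1})\;,
\end{align*}
where $\partial_{x_j}$ is taken at fixed $z$. Moreover,
\[
\big(a_e(\mathsf V)\mathsf V'\big)'+f(\mathsf V)=\big(a_e(\uU)\,\uU'\big)'+f(\uU)+\eps\lL\mathsf C+O(\eps^{1+\theta_0})\;,
\]
and $\lL\mathsf C=(F+\varsigma b)U_0'-\Psi_{ij}\partial_{ij}\rho-\varsigma$. Using \eqref{e:small} and $|\rho|\,U_0'(\rho/\eps)\lesssim\eps$, we obtain
\[
\nN v_0=\eps^{-2}\mathcal R+\eps^{-1}\big(U_0'\,(g_\eps-F-\varsigma b)+\varsigma\big)+O(\eps^{\theta_0-1})\geq\frac\varsigma{2\eps}\;.
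\]

\emph{The boundary condition.} Near $\partial\Omega$ we have $\eta^\eps=0$. Hence
\[
\partial_\nu v_0\geq c\eps^{-1}\omega-C\omega^{1/2}-C\eps\geq-C'\eps\;.
\]
Put $v:=v_0+c_1\varsigma\eps\,e^{k/\eps}$. The added term changes $\nN v_0$ by at most $Cc_1\varsigma/\eps$, and its normal derivative is $c_1\varsigma\Lambda_0$. For a small fixed $c_1$, we get $\nN v>0$ and $\partial_\nu v>0$.

\emph{The ordering.} For $z\leq0$ and $\kappa$ close to one, Young's inequality gives
\[
\mathsf V-\mathsf V_-\geq\tfrac12\omega-C\eps^{\theta_0}\omega^\kappa\geq-C\eps^2\;.
\]
For $z\geq0$ we have $\mathsf V\geq-C\eps^{\theta_0}$. Thus $v\geq\uU_-+c\varsigma\eps$ everywhere. Also $v\geq\uU_++c\varsigma\eps$ where $\rho\geq\eps^{1/2}$. By the hypothesis and \eqref{e:global}, $v>u_\eps$ on $\partial_pQ$, and therefore on $Q$. Where $\rho\leq-\eps^{1/2}$, we have $v=-1+O(\eps^{\theta_0})$.
\end{proof}

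\subsection{Convergence for all times -- proof of Theorem~\ref{thm:main}(ii)}

Consider the closed set
\[
K:=\Big\{(t,x)\in[0,\infty)\times\Ob:\ \limsup_{\eps\to0,\ (t',x')\to(t,x)}u_\eps(t',x')\geq u_*\Big\}\;.
\]
By Lemma~\ref{lem:bulk}, $u_\eps\to-1$ locally uniformly on $\{t>0\}\setminus K$. By Theorem~\ref{thm:wp}(3), it remains to show that $K$ is a subflow and that $K_0\subset\{w_0\geq0\}$.

Let $\rho$ be a barrier on $Q=[s,s']\times E$, and let $\zeta>0$ be small. Suppose that
\begin{equation}\label{e:hyp}
\limsup_{\eps\to0}\ \sup\big\{u_\eps(t,x'):\ (t,x)\in\partial_pQ,\ \rho(t,x)\leq2\zeta,\ |x'-x|\leq\zeta\big\}<u_*\;.
\end{equation}
We claim that then
\begin{equation}\label{e:concl}
u_\eps\to-1\ \text{ uniformly on }Q_\eps\cap\{\rho\leq\zeta/2\}\;,\qquad Q_\eps:=Q\cap\{t\geq s+\eps^{3/2}\}\;.
\end{equation}
Take $\rho^\eps$ from Lemma~\ref{lem:perturb}, applied to $\Theta^\eps\to\Theta$, and put $\rho_\eps=\rho^\eps-\zeta$. Conditions 1 and 2 of Lemma~\ref{lem:front} hold with $g_\eps=\psi'$ and a small fixed $\varsigma$. Let $(t,x)\in\partial_pQ_\eps$ with $\rho_\eps(t,x)\leq\eps^{1/2}$. Then $(t-\eps^{3/2},x)$ lies in $\partial_pQ\cap\{\rho\leq2\zeta\}$. So \eqref{e:hyp} and Lemma~\ref{lem:bulk} give $u_\eps\leq\uU_-+C\eps^{1+\theta_0}$ at $(t,x)$. Lemma~\ref{lem:front} and \eqref{e:global} now prove \eqref{e:concl}.

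If $\rho>0$ on $K\cap\partial_pQ$, then \eqref{e:hyp} holds for small $\zeta$ by compactness. By \eqref{e:concl}, no point of $Q\setminus\partial_pQ$ with $t<s'$ and $\rho\leq0$ belongs to $K$. So $K$ is a subflow.

Now let $w_0(y)<0$, and take $R$ small enough that $w_0<0$ for $|x-y|\leq6R$. Use the barrier \eqref{e:ball} with $s=0$ and $s'$ small. Its parabolic boundary is $\{0\}\times\Ob$, so \eqref{e:hyp} follows from \eqref{e:data}. Near $y$, the function $u_\eps$ is controlled by \eqref{e:concl} for $t\geq\eps^{3/2}$, and by Lemma~\ref{lem:bulk} for $t\leq\eps^{3/2}$. Hence $(0,y)\notin K$. The statement on $\{w>0\}$ follows by reflection. \qed

\subsection{The classical regime -- proof of Theorem~\ref{thm:main}(iii)}

Consider one interval $[s,s']$ from Definition~\ref{def:classical}. Define $\widehat X^\eps$ and $\widetilde v^\eps$ from the same $v$, with $\Theta^\eps$ in place of $\Theta$. By Proposition~\ref{prop:flows}, $\widetilde v^\eps$ is defined on a fixed neighbourhood of the interface and differs from $\widetilde v$ by $O(\eps^{\theta_0})$. It is bounded in $C_x^4$, because $\nabla\widetilde v^\eps\circ\widehat X^\eps_t=P^\eps_{s,t}(\cdot,\nabla v)$. Differentiating $\widetilde v^\eps(t,\widehat X^\eps_t)=v$ in time and using \eqref{e:contact}, we get
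\[
\partial_t\widetilde v^\eps-H^\eps(t,x,\nabla\widetilde v^\eps)=\partial_tv\circ(\widehat X_t^\eps)^{-1}=F(\nabla\widetilde v^\eps,\nabla^2\widetilde v^\eps)+O\big(|\widetilde v^\eps|+\eps^{\theta_0}\big)\;.
\]
For the second equality, note that $\partial_tv-F(\nabla\widetilde v,\nabla^2\widetilde v)\circ\widehat X_t$ is Lipschitz in space and vanishes on $\{v=0\}$. Replacing $\Theta$ by $\Theta^\eps$ changes it by $O(\eps^{\theta_0})$.

Truncate $\widetilde v^\eps$ at small fixed levels and extend it to $\Ob$ by constants. For large $C_1$, the function $\rho_\eps=\widetilde v^\eps+\varsigma e^{C_1(t-s)}$ satisfies conditions 1 and 2 of Lemma~\ref{lem:front} for all sufficiently small $\varsigma\geq\eps^{\theta_0/2}$. During $[s,s+\eps^{3/2}]$ it changes by $O(\eps^{1/2})$, and $\varsigma\gg\eps^{1/8}$. We apply Lemma~\ref{lem:bulk} on this initial interval and Lemma~\ref{lem:front} afterwards. With $\vV_t(r):=\{x\in\vV_t:\dist(x,\Sigma_t)\geq r\}$ and $0\leq A\leq A_-$, this gives
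\begin{equation}\label{e:step}
u_\eps(s)\leq-1+A\ \text{ on }\vV_s(c\varsigma)\quad\Longrightarrow\quad u_\eps(t)\leq-1+C\eps^{\theta_0}+A\mathbf 1_{t\leq s+\eps^{3/2}}\ \text{ on }\vV_t(C\varsigma)
\end{equation}
for $t\in[s,s']$. We iterate over the finitely many intervals, multiplying $\varsigma$ by a constant each time.

For the rate, put $2\theta=\min(\theta',\theta_0/2)$ and let $\varsigma$ be a multiple of $\eps^{2\theta}$. Then \eqref{e:step}, Lemma~\ref{lem:bulk} and their reflections give $|u_\eps(t)-\chi_{\Sigma_t}|\lesssim\eps^{2\theta}$ outside an $O(\eps^{2\theta})$-neighbourhood of $\Sigma_t$. The $L^2$ bound follows.

To identify the zero set, we may assume by Theorem~\ref{thm:wp}(3) that $w_0$ is smooth, and constant near $\partial\Omega$. Fix a small $\varsigma$, and choose $c'>0$ with $w_0+c'<0$ on $\vV_0(c\varsigma)$. Let $u_\eps$ be the classical solution with datum $u_*+w_0+c'$ (see \cite[Chapter~XIII]{Lie96}). By \eqref{e:step}, $u_\eps(t)\to-1$ on $\vV_t(C\varsigma)$ for $0<t\leq\tau$. By part (ii), $u_\eps\to1$ where $w+c'>0$. Hence $w\leq-c'$ on $\vV_t(C\varsigma)$. Letting $\varsigma\to0$ gives $w(t,\cdot)<0$ in $\vV_t$. In the same way $w(t,\cdot)>0$ outside $\overline{\vV_t}$, and continuity gives $\{w(t,\cdot)=0\}=\Sigma_t$. \qed

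\subsection{The range of exponents -- proof of Proposition~\ref{prop:sharp}}

(i) If $D$ is even and $f$ is odd, then \eqref{e:reflect} shows that $\fc$ is odd in $\eta$. So every $h_n$ vanishes.

In general $h_1=c_2(p)\,|\sigma(x)|^2\,\|J\|_{L^2}^2$, where $c_2$ is the coefficient of $\eta_0^2$ in $\fc$. Let $D=\id$ and $|e|=1$. Take $f=-yy'$ near $[-1,1]$, where $y(s)=(1-s^2)(1+\kappa s)$ and $\kappa$ is small. Then $U_0'=y(U_0)$, $\lambda=\frac43$, $b=\frac32$ and $U_1(\pm\infty)=\frac14(1\pm\kappa)^{-2}$. At order $\eta_0^2$ the equation is
\[
\lL U_2=c_2U_0'+bU_1'-\tfrac12f''(U_0)U_1^2\;.
\]
Pair it with $U_0'$, integrate the last term by parts, and use $f'(U_0)U_1=bU_0'-1-U_1''$. This gives
\[
\lambda c_2=\tfrac12\big(U_1(+\infty)-U_1(-\infty)\big)-2b\int U_0'U_1'\,\md z\;.
\]
The first term is $-\kappa/2+O(\kappa^2)$. Since $(U_1'U_0'-U_1U_0'')'=(bU_0'-1)U_0'$, we also have
\[
2\int U_0'U_1'\,\md z=\int_{-1}^1\frac1{y(s)}\int_{-1}^s(by-1)\;\md s=\int_{-1}^1\frac{\frac s2-\frac38\kappa(1-s^2)}{1+\kappa s}\,\md s=-\frac56\kappa+O(\kappa^2)\;.
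\]
So $c_2=\frac9{16}\kappa+O(\kappa^2)$, and $\gamma_*=1$ for small $\kappa\neq0$.

(ii) Let $\phi^\eps$ be the test function for $\Theta^\eps$ with datum $w_0$ near $\Sigma_0$, truncated and extended by constants. By Proposition~\ref{prop:flows}, $\phi^\eps(t_\eps t,\cdot)\to\phi(t,\cdot)$ smoothly near $\Sigma_t^*$, for $t$ up to some $t_0>0$. For a small $\zeta>0$ and a large $C_1$, the function $\rho_\eps=\phi^\eps+\zeta+C_1t$ satisfies conditions 1 and 2 of Lemma~\ref{lem:front} on $[\eps^{3/2},t_\eps t_0]\times\Ob$, with $\varsigma=1$. Since $\eps^{3/2}\ll t_\eps$, the hypothesis on $\partial_pQ$ follows from Lemma~\ref{lem:bulk}. Letting $\eps\to0$ and then $\zeta\to0$ shows that $u_\eps(t_\eps t,\cdot)\to-1$ inside $\Sigma_t^*$. The outside is treated by reflection.

(iii) Fix a time $t$ and a smooth function $\varphi(x)$ supported in the cylinder, with $\int\varphi\sigma\neq0$. Integrate \eqref{SAC} against $\varphi$ over $[t,t+\eps^2]$. The diffusion term is $\sum\partial_{ij}\int_0^{u_\eps}D_{ij}$, so both derivatives can be moved onto $\varphi$. On the event in question we obtain
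\[
G_\eps:=\eps^{-1}\Big(\int\varphi\sigma\Big)\cdot\big(W^\delta_{t+\eps^2}-W^\delta_t\big)\to0\;.
\]
The variable $G_\eps$ is Gaussian. Since $\delta\leq\eps^2$, its variance is $|\int\varphi\sigma|^2$ times the squared $L^2$ norm of a function with integral one and support in a fixed interval. So the variance is bounded below, and $\PP(|G_\eps|<\zeta)\leq C\zeta$. By Fatou's lemma the event is null. \qed

\section{The level set equation -- proofs of Theorems~\ref{thm:avoid} and~\ref{thm:wp}}\label{sec:wp}

\subsection{Some preliminary lemmas}

The product flow $\Theta\times\check\Theta$ also satisfies \eqref{e:contact}. So it has test functions $\Phi(t,x,y)$, for data with $\nabla_x\Phi\neq0$ and $\nabla_y\Phi\neq0$. The next lemma holds for both kinds of test functions.

\begin{lem}\label{lem:order}
Suppose that two data at time $t_0$ satisfy $\phi_0\leq\widetilde\phi_0$ near $x_0$, and that their gradients there are close to one admissible value. Then $\phi\leq\widetilde\phi$ near $(t_0,x_0)$. The neighbourhood is uniform over compact families of data.
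\end{lem}

\begin{proof}
Let $\phi^r$ have datum $\phi_0^r=(1-r)\phi_0+r\widetilde\phi_0$, for $r\in[0,1]$. Differentiate the identity $\phi^r(t,X_{t_0,t}(y,\nabla\phi^r_0(y)))=\phi_0^r(y)$ in $r$. The term $P^\sft D_pX$ vanishes by \eqref{e:contact}. So $\partial_r\phi^r=(\widetilde\phi_0-\phi_0)(y)\geq0$.
\end{proof}

\begin{lem}\label{lem:point}
Let $K$ be a subflow, and let $(t_0,x_0)\in K$ with $t_0>0$.
\begin{enumerate}
\item One has $\dist(x_0,K_t)\to0$ as $t\uparrow t_0$.
\item Let $\phi$ be a test function and $\psi\in C^1$. Suppose that $\phi+\psi$, restricted to $K$, has a local minimum at $(t_0,x_0)$, and that $\partial_\nu\phi>0$ there if $x_0\in\partial\Omega$. Then $\psi'\leq F(\nabla\phi,\nabla^2\phi)$ at $(t_0,x_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim follows from \eqref{e:nonuc}. For the second, add $|x-x_0|^4$ to the datum at time $t_0$, and add $(t-t_0)^2$ to $\psi$. By Lemma~\ref{lem:order} the minimum becomes strict, and we normalise its value to zero. If the inequality failed, $\phi+\psi$ would be a barrier on a small cylinder centred at $(t_0,x_0)$. It would be positive on $K\cap\partial_pQ$ and zero at $(t_0,x_0)$, a contradiction.
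\end{proof}

\begin{lem}\label{lem:stab}
Let $K^n$ be subflows for $\Theta^n\to\Theta$. Let $K=\limsup K^n$ be the set of all subsequential limits of points of $K^n$. Then $K$ is a subflow for $\Theta$, and $K_0=\limsup K_0^n$.
\end{lem}

\begin{proof}
Let $\rho$ be a barrier which is positive on $K\cap\partial_pQ$, and take $\rho^n$ from Lemma~\ref{lem:perturb}. For small $\zeta>0$ and large $n$, the function $\rho^n-\zeta$ is a barrier for $\Theta^n$, and it is positive on $K^n\cap\partial_pQ$. So it is positive on $K^n\cap Q\cap\{t<s'\}$. In the limit, $\rho\geq\zeta$ at the points of $K\cap Q\setminus\partial_pQ$ with $t<s'$. The statement on $K_0$ follows from \eqref{e:nonuc}, which holds uniformly in $n$.
\end{proof}

For a Hamiltonian $H$ and continuous data, \eqref{e:visc} has a unique continuous viscosity solution \cite{Bar99,IS04}. The boundary condition is understood in the viscosity sense, and at $p=0$ one uses the semicontinuous envelopes $F^*$ and $F_*$.

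\begin{lem}\label{lem:visc}
Let $w$ be a viscosity solution of \eqref{e:visc}, and let $K=\{w\geq c\}$. Let $\rho\in C(Q)$ be $C^{1,2}$ near its zero set. Suppose that on this set $\nabla\rho\neq0$,
\[
\partial_t\rho>F(\nabla\rho,\nabla^2\rho)+H(t,x,\nabla\rho)\;,\qquad\text{and}\qquad\partial_\nu\rho>0\ \text{ on }\partial\Omega\;.
\]
If $\rho>0$ on $K\cap\partial_pQ$, then $\rho>0$ on $K\cap Q\cap\{t<s'\}$. In particular, $w$ is a solution in the sense of Definition~\ref{def:subflow}.
\end{lem}

\begin{proof}
Choose $\zeta>0$ and $c'<c$ such that the hypotheses hold on $\{|\rho|\leq2\zeta\}$, and $\rho>\zeta$ on $\{w\geq c'\}\cap\partial_pQ$. Let $G$ be smooth and non-decreasing, equal to $c'$ on $(-\infty,0]$ and to a constant above $\max_Qw$ on $[\zeta,\infty)$. Put $\varphi=G(\rho)$. By \eqref{e:F} we have $\partial_t\varphi\geq F^*(\nabla\varphi,\nabla^2\varphi)+H(t,x,\nabla\varphi)$; where $G'=0$, both sides vanish. Also $\partial_\nu\varphi\geq0$, and $w\leq\varphi$ on $\partial_pQ$.

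Suppose that $w-\varphi-\iota/(s'-t)$ has a positive maximum on $Q$ for some $\iota>0$. Subtract $\iota'k$ as well, with $\iota'>0$ small. The test function then has positive normal derivative, so the subsolution inequality holds at the new maximum point. Letting $\iota'\to0$ gives $\partial_t\varphi+\iota/(s'-t)^2\leq F^*+H$ at some point, which is impossible. Thus $w\leq\varphi$ for $t<s'$, and $w\leq c'$ wherever $\rho\leq0$.
\end{proof}

\subsection{The transported distance}

For a test function $\Phi$ of the product flow, define
\[
\mathcal T\Phi:=\tr\big(\mathbf S^\sft\,\nabla^2_{(x,y)}\Phi\;\mathbf S\big)\;,\qquad\mathbf S:=\begin{pmatrix}S(\nabla_x\Phi)\\S(\nabla_y\Phi)\end{pmatrix}\in\RR^{2d\times d}\;.
\]

\begin{lem}\label{lem:dist}
There are $c_1,r_1,C_1>0$ with the following property. If $[\Theta]_{s,t}\leq c_1$ for $t\in[s,s']$, there is a continuous function $\Phi$ on $[s,s']\times\{|x-y|\leq r_1\}$ which, off the diagonal, is locally a test function for $\Theta\times\check\Theta$ and satisfies
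\[
\tfrac12|x-y|\leq\Phi\leq2|x-y|\;,\qquad\mathcal T\Phi\leq C_1\Phi\;.
\]
Moreover, for distinct $x,y\in\Ob$, one has $\nu(x)\cdot\nabla_x\Phi>0$ if $x\in\partial\Omega$, and $\nu(y)\cdot\nabla_y\Phi>0$ if $y\in\partial\Omega$.
\end{lem}

\begin{proof}
We first transport the datum $|x-y|$. Write $X_{s,t}(x,p)=x+\chi(x,p)$, and $x=y+e^ln$ with $l\in\RR$ and $n\in\mathbb S^{d-1}$. The two momenta are $n$ and $-n$. So the product flow moves $(x,y)$ to
\[
(x',y')=\big(x+\chi(x,n),\ y+\chi(y,n)\big)\;.
\]
The same direction $n$ appears in both components. Therefore
\[
x'-y'=e^lZ\;,\qquad Z:=n+\int_0^1D_x\chi(y+re^ln,n)\,n\,\md r\;.
\]
In the coordinates $(y,l,n)$, the map is
\[
(y,l,n)\longmapsto\big(y+\chi(y,n),\ l+\log|Z|,\ Z/|Z|\big)\;.
\]
Multiply the integral in $Z$ by a cut-off in $l$, equal to one for $l\leq0$ and to zero for $l\geq1$. The resulting map is within $O(c_1)$ of the identity in $C^2$, uniformly on $\RR^d\times\RR\times\mathbb S^{d-1}$. For small $c_1$ it is a proper local diffeomorphism of degree one, hence a diffeomorphism, and its inverse is within $O(c_1)$ of the identity as well. So the test function with datum $|x-y|$ exists on all of $\{0<|x-y|\leq\frac12\}$, and it has the form
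\[
\Phi^0=|x-y|\,\exp G\Big(t;\,y,\,\log|x-y|,\,\frac{x-y}{|x-y|}\Big)\;,\qquad\|G(t;\cdot)\|_{C^2}\leq Cc_1\;.
\]

Set $\Phi:=e^{k(x)+k(y)}\Phi^0$, and take $r_1<\dist(\operatorname{supp}k,\Omega_0)$. If $x$ or $y$ lies in $\operatorname{supp}k$, then both lie outside $\Omega_0$. There the flow is trivial and $\Phi^0=|x-y|$. Elsewhere $\Phi=\Phi^0$. So $\Phi$ is a test function, and the boundary inequalities follow from \eqref{e:dy}.

Regard $\Phi$ as a function of $y$ and $v=x-y$. For small $c_1$ and $r_1$, the formula above gives the two-sided bound on $\Phi$, together with
\[
|\partial_y^i\partial_v^j\Phi|\leq C|v|^{1-j}\quad(i+j\leq2)\;,\qquad v\cdot\partial_v\Phi\geq\tfrac12\Phi\;.
\]
In the original variables, this shows that $p=\nabla_x\Phi$ and $q=\nabla_y\Phi$ satisfy $|p|\geq\frac14$ and $|p+q|\leq C|v|$. It also shows that
\[
\nabla^2\Phi\,(a,a')\cdot(a,a')\leq C\big(|v|\,|a'|^2+|a-a'|^2/|v|\big)\;,\qquad a,a'\in\RR^d\;.
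\]
Since $S$ is smooth and even, $|S(p)-S(q)|\leq C|v|$. Applying the last inequality to the columns of $\mathbf S$ gives $\mathcal T\Phi\leq C|v|$.
\end{proof}

\subsection{A theorem on sums along the characteristics}

We use \cite[Theorem~8.3]{CIL92} in the following form. Let $u_1,u_2$ be upper semicontinuous, and let $u_1(t,z_1)+u_2(t,z_2)-\frac12Bz\cdot z-\psi(t)$ have a local maximum at $(t_0,0)$. Suppose that, near $(t_0,0)$, the time components of the parabolic superjets of $u_i$ are bounded above whenever the other components are bounded. Then for each $\zeta>0$ there are $(a_i,0,A_i)\in\overline{\mathcal P}^{2,+}u_i(t_0,0)$ with
\begin{equation}\label{e:CIL}
a_1+a_2=\psi'(t_0)\;,\qquad\diag(A_1,A_2)\leq B+\zeta\id\;.
\end{equation}
Our $\Phi$ is not differentiable in time, so this does not apply directly. Following an idea of Lions and Souganidis (see \cite[Section~8]{Sou19}), we apply it to sup-convolutions whose kernels are test functions.

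\begin{lem}\label{lem:sums}
Let $K^1$ and $K^2$ be subflows for $\Theta$ and $\check\Theta$. Let $\Phi$ be a test function for the product flow, and let $\psi\in C^1$. Suppose that $\Phi+\psi$, restricted to $\{(t,x_1,x_2):x_i\in K^i_t\}$, has a local minimum at $(t_0,\bar x)$ with $t_0>0$. Suppose also that $p_i:=\nabla_{x_i}\Phi(t_0,\bar x)$ satisfies $p_i\cdot\nu(\bar x_i)>0$ whenever $\bar x_i\in\partial\Omega$. Then $\psi'(t_0)\leq\mathcal T\Phi(t_0,\bar x)$.
\end{lem}

\begin{proof}
\emph{Step 1.} Normalise so that $\Phi(t_0,\bar x)=\psi(t_0)=0$. Fix $\zeta>0$, and set $A=\nabla^2\Phi(t_0,\bar x)$ and $B=A+2\zeta\id$. Choose $\Lambda$ so large that
\[
\Lambda|y-z|^2+Bz\cdot z\geq(A+\zeta\id)y\cdot y\qquad\text{for all }y,z\in\RR^{2d}\;.
\]
For small $z_i$, let $\phi_i(t,x_i;z_i)$ be the test function, for $\Theta$ or $\check\Theta$ respectively, whose datum at time $t_0$ is $p_i\cdot(x_i-\bar x_i)+\frac\Lambda2|x_i-\bar x_i-z_i|^2$. Near $(t_0,\bar x,0)$ we have
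\begin{equation}\label{e:dom}
\phi_1+\phi_2+\tfrac12Bz\cdot z\geq\Phi\;.
\end{equation}
At time $t_0$ this is Taylor's formula, and the inequality is strict for $x\neq\bar x$. At nearby times it follows from Lemma~\ref{lem:order}.

Fix a small $r>0$ and then a small $\iota>0$. Define the upper semicontinuous functions
\[
u_i(t,z_i):=(-\iota)\vee\sup\big\{-\phi_i(t,x_i;z_i):\ x_i\in K^i_t,\ |x_i-\bar x_i|\leq r\big\}\;.
\]
By \eqref{e:dom}, $u_i(t_0,0)=0$ and $\bar x_i$ is the only maximiser there. By compactness, near $(t_0,0)$ the maximisers lie in the open ball whenever $u_i>-\iota$. They tend to $\bar x_i$ as $(t,z_i,u_i)\to(t_0,0,0)$. By \eqref{e:dom} and semicontinuity, $u_1+u_2-\frac12Bz\cdot z-\psi$ has a local maximum at $(t_0,0)$.

\emph{Step 2.} We drop the index $i$. Let $(a,\pi,A')$ be a parabolic superjet of $u$ at a point $(t,z)$ near $(t_0,0)$. If $u(t,z)=-\iota$, this point is a minimum of $u$, and $a=0$. Otherwise let $x$ be a maximiser. We claim that
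\begin{equation}\label{e:jet}
a\leq F\big(\nabla_x\phi(t,x;z),\,A'+3\zeta\id\big)\;.
\end{equation}
Put $q(z')=\pi\cdot(z'-z)+\frac12(A'+2\zeta\id)(z'-z)\cdot(z'-z)$. There is $\widetilde\psi\in C^1$ with $\widetilde\psi'(t)=a$ such that
\[
\phi(t',x';z')+q(z')+\widetilde\psi(t')-\tfrac\zeta2|z'-z|^2
\]
has a local minimum on $K\times\RR^d$ at $(t,x,z)$. In particular, $z$ is a non-degenerate local minimum of $\phi(t,x;\cdot)+q$. For $x'$ near $x$, the function $\phi(t,x';\cdot)+q$ therefore has a local minimiser $z(x')$, which depends smoothly on $x'$.

Let $\widetilde\phi$ be the test function with datum $\widetilde\phi_0(x')=\phi(t,x';z(x'))+q(z(x'))$ at time $t$. We have $\nabla\widetilde\phi_0(x')=\nabla_x\phi(t,x';z(x'))$. So $\widetilde\phi$ and $\phi(\cdot,\cdot\,;z(x'))+q(z(x'))$ share the characteristic through $(t,x')$, and they agree along it. Thus every value of $\widetilde\phi$ near $(t,x)$ is a value of $\phi+q$ at the same space-time point, for some $z'$ near $z$. It follows that $\widetilde\phi+\widetilde\psi$ has a local minimum on $K$ at $(t,x)$.

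If $x\in\partial\Omega$, then $\bar x\in\partial\Omega$ because $r$ is small, and $\partial_\nu\widetilde\phi>0$ by continuity. Lemma~\ref{lem:point} gives $a\leq F(\nabla\widetilde\phi_0(x),\nabla^2\widetilde\phi_0(x))$. Finally,
\[
\widetilde\phi_0(x+y)\leq\phi(t,x+y;z+y)+q(z+y)
\]
for small $y$, with equality at $y=0$. The first term on the right is affine in $y$ when $t=t_0$, so its Hessian is at most $\zeta\id$ for $t$ near $t_0$. Hence $\nabla^2\widetilde\phi_0(x)\leq A'+3\zeta\id$, and \eqref{e:jet} follows.

\emph{Step 3.} Step 2 gives the upper bound needed for \eqref{e:CIL}. Passing to limiting jets in \eqref{e:jet}, we obtain
\[
\psi'(t_0)\leq\sum_{i=1}^2F(p_i,A_i+3\zeta\id)\leq\tr\big(\mathbf S^\sft(A+6\zeta\id)\,\mathbf S\big)\;.
\]
Let $\zeta\to0$.
\end{proof}

\subsection{Proofs of the two theorems}

\begin{proof}[Proof of Theorem~\ref{thm:avoid}]
The quantity $[\Theta]_{s,t}$ tends to zero with $t-s$, uniformly on bounded intervals. So by iteration it suffices to treat $t\in[s,s')$, where Lemma~\ref{lem:dist} applies on $[s,s']$. Consider the lower semicontinuous function
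\[
m(t):=\frac{r_1}4\wedge\inf\big\{\Phi(t,x,y):\ x\in K_t,\ y\in L_t,\ |x-y|\leq r_1\big\}\;.
\]
It is comparable to $1\wedge\dist(K_t,L_t)$. Assume $m(s)>0$. Let $t_1$ be the first zero of $m$, or $t_1=s'$ if there is none. We claim that
\begin{equation}\label{e:m}
m(t)\geq e^{-C_1(t-s)}m(s)\qquad\text{for }t\in[s,t_1)\;.
\end{equation}
Suppose this fails at $t_2$. Take $t_3\in(t_2,t_1)$, and put $g(t)=C_1(t-s)+\iota/(t_3-t)$. For small $\iota>0$, the function $\log m+g$ attains its minimum over $[s,t_3)$ at some $t_0>s$ with $m(t_0)<m(s)$. So $m(t_0)=\Phi(t_0,x_0,y_0)$ for some $x_0\in K_{t_0}$ and $y_0\in L_{t_0}$ with $0<|x_0-y_0|<r_1$. Lemma~\ref{lem:sums} applies there with $\psi(t)=-m(t_0)e^{g(t_0)-g(t)}$. It gives $m(t_0)g'(t_0)\leq\mathcal T\Phi\leq C_1m(t_0)$, which is false. This proves \eqref{e:m}.

If $t_1<s'$, then $K_{t_1}$ and $L_{t_1}$ have a common point. By Lemma~\ref{lem:point}(1), $m(t)\to0$ as $t\uparrow t_1$, which contradicts \eqref{e:m}. So \eqref{e:m} holds on $[s,s')$.
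\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Let $w^n$ be solutions for $\Theta^n\to\Theta$, with $w^n_0\to w_0$ uniformly. By \eqref{e:nonuc}, a subflow which starts empty stays empty, so the $w^n$ are uniformly bounded. Put
\[
K^c:=\limsup\{w^n\geq c\}\;,\qquad L^c:=\limsup\{w^n\leq c\}\;.
\]
By Lemma~\ref{lem:stab} these are subflows for $\Theta$ and $\check\Theta$, with $K_0^c\subset\{w_0\geq c\}$ and $L_0^c\subset\{w_0\leq c\}$. By Theorem~\ref{thm:avoid}, $K^c\cap L^{c'}=\emptyset$ for $c'<c$. Hence the upper and lower half-relaxed limits of $w^n$ coincide, and $w^n$ converges locally uniformly to a continuous function $w$.

The set $\{w\geq c\}$ is the limit of the decreasing sets $K^{c-1/j}$. So it is a subflow, again by Lemma~\ref{lem:stab}, and the same holds for $\{w\leq c\}$. Thus $w$ is a solution. Taking for $\Theta^n$ flows of Hamiltonians and using Lemma~\ref{lem:visc}, we obtain existence.

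If $w$ and $\widetilde w$ are solutions with the same datum, then $\{w\geq c\}$ and $\{\widetilde w\leq c'\}$ are disjoint for $c'<c$, by Theorem~\ref{thm:avoid}. This gives uniqueness, and with it assertions 1 and 2. A subflow as in assertion 3 avoids $\{w\leq-c\}$ for every $c>0$, so it lies in $\{w\geq0\}$. Applying this to $K=\{\widetilde w\geq0\}$ for another solution $\widetilde w$, and to the reflected problem, gives the last statement.
\end{proof}

\section{Absence of fattening -- proof of Theorem~\ref{thm:fat}}\label{sec:fat}

We add to $W$ a drift that acts only during a short time $\tau$ and pushes the interface by a large multiple of $\sqrt\tau$. This is enough to separate the two flows. Its Cameron--Martin norm stays bounded, and we show that its effect on the law of $w(t,x)$ disappears as $\tau\to0$.

Let $C_0$ and $c_0$ be as in Lemma~\ref{lem:cone}. Fix $M$ with $M^2\geq4C_0$, and set
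\[
R:=M\sqrt\tau\;,\qquad\upsilon:=C_2R/\tau\;,\qquad\widetilde W_t:=W_t+\upsilon\,(t\wedge\tau)\,\ell\;.
\]
The deterministic constant $C_2$ is chosen in Step 2. Let $\widetilde w$ be the solution driven by $\widetilde W$ with datum $w_0$. On $t\geq0$, the law of $\widetilde W$ has density
\[
Z_\tau=\exp\big(\upsilon\,\ell\cdot W_\tau-\tfrac12\upsilon^2|\ell|^2\tau\big)
\]
with respect to that of $W$. The moment $\EE Z_\tau^2=\exp(C_2^2M^2|\ell|^2)$ does not depend on $\tau$. Moreover, $Z_\tau$ has mean one and is independent of the increments after time $\tau$. Functions of the increments after some positive time are dense in $L^2$. Therefore
\begin{equation}\label{e:weak}
Z_\tau\to1\qquad\text{weakly in }L^2(\PP)\text{ as }\tau\to0\;.
\end{equation}

\emph{Step 1: a good event.} By (a), there is $r_2>0$ such that $\ell\cdot\sigma$ has a positive lower bound within distance $2r_2$ of $\Gamma_0$. Choose $c_2>0$ with $|w_0|\geq c_2$ at distance at least $r_2$ from $\Gamma_0$. Let $\mathcal A_\tau$ be the event that
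\[
\sup_{t\leq2\tau}\,[\Theta]_{0,t}<c_0R\qquad\text{and}\qquad\|\widetilde w(\tau,\cdot)-w_0\|_\infty<c_2\;.
\]
Rescale $[0,2\tau]$ to the unit interval, and compare \eqref{e:RDE} with the equation driven by the zero path. By Brownian scaling, the variables $\tau^{-1/2}\sup_{t\leq2\tau}[\Theta]_{0,t}$ are tight as $\tau\to0$. The second condition has probability tending to one, because $w(\tau,\cdot)\to w_0$ almost surely and $Z_\tau$ is bounded in $L^2$. So
\[
p(M):=\limsup_{\tau\to0}\PP(\mathcal A_\tau^c)\to0\qquad\text{as }M\to\infty\;.
\]

\emph{Step 2: separation.} We claim that for small $\tau$, almost surely on $\mathcal A_\tau$,
\begin{equation}\label{e:sep}
\{w(\tau,\cdot)\geq0\}\subset\{\widetilde w(\tau,\cdot)>0\}\;.
\end{equation}
Let $w(\tau,x)\geq0$. By \eqref{e:nonuc}, $x$ is within $5R$ of $\{w_0\geq0\}$. If $\dist(x,\Gamma_0)\geq r_2$, then $w_0(x)\geq c_2$ by uniform continuity, and so $\widetilde w(\tau,x)>0$.

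Otherwise put $N_1=5N_0+5$. There is a point $y$ with $|x-y|\leq N_1R$ such that $w_0>0$ on the closed ball of radius $5R$ around $y$. Indeed, if $\dist(x,\Gamma_0)\leq5R$ this follows from (b), and otherwise we take $y=x$. Let $2c>0$ be the minimum of $w_0$ on this ball.

Let $H^n=h+b\,\sigma\cdot\dot W^{1/n}$, with flow $\Theta^n$. Let $w^n$ be the viscosity solution with datum $w_0$ and Hamiltonian $H^n+\upsilon\,b\,\ell\cdot\sigma$. It is driven by the mollification of $W_t+\upsilon t\ell$, whose law is locally equivalent to that of $W$. So almost surely $w^n\to\widetilde w$ on $[0,\tau]$.

For large $n$, Lemma~\ref{lem:cone} applies to $\check\Theta^n$ with centre $y$ and $N=N_1+6$. With the resulting function $\phi$, put
\[
\rho:=\phi-4R-N_1Rt/\tau\qquad\text{on }[0,\tau]\times\Ob\;.
\]
For small $\tau$ its zero set lies within $2r_2$ of $\Gamma_0$. There $b(\nabla\rho)\,\ell\cdot\sigma\geq c_3$ for a deterministic $c_3>0$. Choose $C_2=(N_1+1)/c_3$. On the zero set we then have
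\[
\partial_t\rho-\check H^n(t,\cdot,\nabla\rho)+\upsilon\,b(\nabla\rho)\,\ell\cdot\sigma\geq\frac R\tau\geq\frac{C_0}R>F(\nabla\rho,\nabla^2\rho)\;.
\]
So Lemma~\ref{lem:visc} applies to $-w^n$ and the set $\{-w^n\geq-c\}$, on which $\rho$ is positive at time zero. It shows that $w^n>c$ wherever $\rho\leq0$ and $t<\tau$. We have $\rho(t,x)<0$ for $t$ close to $\tau$. Hence $w^n(\tau,x)\geq c$, and $\widetilde w(\tau,x)\geq c$. This proves \eqref{e:sep}.

\emph{Step 3: conclusion.} Apply Theorem~\ref{thm:avoid} to the subflows $\{w\geq0\}$ and $\{\widetilde w\leq0\}$ after time $\tau$, where $W$ and $\widetilde W$ generate the same flow. It shows that \eqref{e:sep} persists at all later times. For fixed $t>0$ and $x\in\Ob$, and small $\tau$, this gives
\[
\PP\big(w(t,x)\geq0\big)\leq\PP\big(\widetilde w(t,x)>0\big)+\PP(\mathcal A_\tau^c)=\EE\big[\mathbf 1_{w(t,x)>0}\,Z_\tau\big]+\PP(\mathcal A^c_\tau)\;.
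\]
Let $\tau\to0$, using \eqref{e:weak}, and then let $M\to\infty$. We obtain $\PP(w(t,x)=0)=0$.

By Fubini's theorem, the zero set is almost surely Lebesgue-null, both at each fixed $t>0$ and in space-time. The two $L^2$ statements follow from Theorem~\ref{thm:main}(ii) and bounded convergence.

Finally, almost surely $w$ is non-zero on a fixed countable dense subset of $(0,\infty)\times\Ob$. Suppose that $w(t,\cdot)$ vanishes on a ball for some $t$. Apply \eqref{e:nonuc} to $\{w\geq c\}$ and $\{w\leq-c\}$, for all $c>0$. It shows that $w$ vanishes on an open subset of space-time, which is a contradiction. \qed

\end{document}
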